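\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{graphicx,tikz}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\g}{\hat{\mathfrak g}}
\newcommand{\gd}{\hat{\dot{\mathfrak g}}}
\newcommand{\so}{\widehat{\mathfrak{so}}}
\newcommand{\gl}{\widehat{\mathfrak{gl}}}
\newcommand{\lsl}{\widehat{\mathfrak{sl}}}
\newcommand{\lsp}{\widehat{\mathfrak{sp}}}
\newcommand{\F}{\mathscr F}
\newcommand{\Par}{\mathscr P}
\newcommand{\M}{\mathsf M}
\newcommand{\W}{\mathbf W}
\newcommand{\U}{\mathcal U}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\sgn}{sgn}

\title{Level-rank dualities from a hook identity}
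\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Level-rank duality describes how a fermionic Fock space decomposes under two commuting affine Lie algebras. It is due to Frenkel in type $A^{(1)}$ and to Hasegawa in the other untwisted classical types. Hu, Huang, Li and Qi recently established it for all classical affine types. We give an elementary proof of their theorem. One identity, read off from the anticommutation relations, rewrites a fermion placed outside a Young diagram in terms of the fermions in its hook. It shows that the evident highest weight vectors generate a Clifford submodule, which must be the whole space. The proof uses no characters, Virasoro or Casimir operators, invariant theory, or finite dimensional duality theorem.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Many dualities in representation theory take the form of a multiplicity free decomposition of one space under two commuting actions. The model for this paper is skew Howe duality \cite{Howe}: under $\mathfrak{gl}(l)\oplus\mathfrak{gl}(r)$, the space $\bigwedge(\CC^l\otimes\CC^r)$ has one summand for each Young diagram in an $l\times r$ rectangle. The product of the cells of the diagram is a highest weight vector of that summand.

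Frenkel \cite{Fr} found the affine analogue, in which the rank of each algebra becomes the level of the other. After work of Jimbo and Miwa \cite{JM}, Hasegawa \cite{Ha} treated the untwisted classical pairs by proving character identities. Hu, Huang, Li and Qi \cite{HHLQ} constructed a Fock space $\F$ for every pair in Table~\ref{tbl}, twisted or not, and decomposed it. In this paper we give a new proof of their theorem.

Let $l,r\ge1$, and let $\Par^l_r$ be the set of partitions $Y=(y_1,\dots,y_l)$ with $r\ge y_1\ge\dots\ge y_l\ge0$. Write $Y^t\in\Par^r_l$ for the conjugate, $Y^c=(r-y_l,\dots,r-y_1)$ for the complement, and $\one=(1,\dots,1)$. With the parameters of Table~\ref{tbl}, put $L=L_0+L_1$ and $R=R_0+R_1$. Outside type $A^{(1)}$ set
\begin{equation}\label{wt}
(\lambda_Y,\dot\lambda_Y)=
\begin{cases}
\bigl(Y+\frac{R_1}2\one,\ Y^t+\frac{L_1}2\one\bigr),& h=\half,\\[2pt]
\bigl(Y^c+(\frac{R_0}2-r)\one,\ Y^t+(\frac{L_0}2-l)\one\bigr),& h=0.
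\end{cases}
\end{equation}
In type $A^{(1)}$, with $[\ \cdot\ ]$ denoting restriction of weights to $\mathfrak{sl}(r)$, set
\begin{equation}\label{wtA}
(\lambda_Y,\dot\lambda_Y)=
\begin{cases}
(Y,\ [Y^t]),& h=\half,\\
(Y^c-\frac r2\one,\ [(Y^c)^t]),& h=0.
\end{cases}
\end{equation}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\resizebox{\textwidth}{!}{%
\begin{tabular}{c|c|c|c|c}
\hline
Type & $A^{(1)}$ & $C^{(1)}$ & $O=\{B^{(1)},D^{(1)},D^{(2)}\}$ & $A^{(2)}$\\ \hline
$\g,\ \gd$ & $\gl(l),\ \lsl(r)$ & $\lsp(2l),\ \lsp(2r)$ & $\so(L_0,L_1),\ \so(R_0,R_1)$ & $\gl{}^{(2)}(L),\ \lsl{}^{(2)}(R)$\\
$L_0$ & $l$ & $2l$ & $2l$ or $2l+1$ & $2l$ or $2l+1$\\
$R_0$ & $r$ & $2r$ & $2r$ or $2r+1$ & $2r$ or $2r+1$\\
$L_1,\ R_1$ & $0$ & $0$ & each $0$ or $1$ & $0$\\
$h$ & $0$ or $\half$ & $0$ or $\half$ & $0$ or $\half$ & $0$\\
$\g_{\rm w}$ & $\so(2lr)$ & $\so(4lr)$ & $\so(L_0R_0+L_1R_1,\,L_0R_1+L_1R_0)$ & $\gl{}^{(2)}(LR)$\\
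range of $Y$ & $\Par^l_{r-1}$ & $\Par^l_r$ & $\Par^l_r$ & $\Par^l_r$\\ \hline
\end{tabular}}
\caption{The dual pairs}\label{tbl}
\end{table}

\begin{Thm}[{\cite[Theorem 1.1]{HHLQ}}]\label{main}
For each pair $(\g,\gd)$ and each $h$ in Table~\ref{tbl}, the level one $\g_{\rm w}$-module $\F$ is a direct sum of irreducible $(\Sigma\ltimes\g,\dot\Sigma\ltimes\gd)$-bimodules,
\[
\F=\bigoplus_Y V_{\Sigma\ltimes\g}(\lambda_Y;R)\otimes V_{\dot\Sigma\ltimes\gd}(\dot\lambda_Y;L).
\]
Here $\Sigma$ and $\dot\Sigma$ are the groups of diagram automorphisms of \S\ref{ss-auto}, and $Y$ runs over the set given in the table.
\end{Thm}

The highest weight vectors of these summands are easy to write down. The difficulty is to show that no summand is missing. In \cite{HHLQ} this is done by combining classical invariant theory, a duality with infinite matrix algebras, the coset Virasoro construction and an inequality between weights. Another established route goes back to Parthasarathy \cite{Pa}. It regards $\F$ as the spin module of a symmetric pair and applies the Weyl--Kac denominator formula, or a Dirac operator, for a third and larger algebra; see \cite{ABI,CKMP,KMP}. Proofs by dimension counts in tensor categories are known in types $A^{(1)}$ and $C^{(1)}$ \cite{OS,ORS}.

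We show instead that the submodule generated by the known vectors is stable under the fermions. For this it is enough to apply one fermion $\psi_{ab}$ to one known vector $v$. We prove an identity
\[
\kappa\,\psi_{ab}v=\sum_{c<a}X_{ac}\,\psi_{cb}v+\sum_{d<b}\dot X_{bd}\,\psi_{ad}v ,
\]
in which $X_{ac}$ and $\dot X_{bd}$ are lowering operators of the two algebras. The number $\kappa$ counts, with nonnegative weights, the cells that lie between $(a,b)$ and the diagram of $v$ in the same row or column. If $\kappa>0$, induction applies. If $\kappa=0$, then up to a diagram automorphism we have merely added a corner to the diagram. The only input is the construction of $\F$ itself, and all types and ranks are handled together.

Several ingredients are borrowed. The highest weight vectors and the use of $\Sigma$ come from \cite{Ha,HHLQ}. Our periodic diagrams are a redrawing of the Maya diagrams and abaci of \cite{U,HHLQ}; for cylindric shapes in type $A^{(1)}$ see also \cite{Ge}. Proving that a subspace is everything by showing that it is stable under the fermions is a device familiar from the boson--fermion correspondence. The cancellation of cubic terms in our identity is the one that underlies \cite{Pa} and the symmetric space theorem of \cite{GNO}, and the identity is a relative of the equation of Knizhnik and Zamolodchikov \cite{KZ} for a free fermion. What we have not found in the literature is the finite hook form of the identity and its use to prove completeness.

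The paper is arranged as follows. Sections 2 and 3 recall the algebras and the Fock space in periodic coordinates. Section 4 lists the known highest weight vectors. Section 5 proves the hook identity and Theorem~\ref{main}, and Section 6 adds two comments. The appendix matches our coordinates with those of \cite{HHLQ}.

\section{Preliminaries for affine Lie algebras}

We describe $\g$. The same notation with a dot refers to $\gd$, with $R_0,R_1,r$ in place of $L_0,L_1,l$.

\subsection{Classical affine algebras as periodic matrices}

Order the standard basis $\psi^i$ of $\CC^{L_0}$ by $i=1,\dots,l$ in type $A^{(1)}$, and by
\[
i=1,\dots,l,(0),-l,\dots,-1
\]
otherwise, where $0$ occurs only for odd $L_0$. Call these vectors $u_1,\dots,u_{L_0}$. If $L_1=1$, there is one more basis vector $\psi^{0^*}$, and we put $u_0=\psi^{0^*}t^{1/2}$. The rule $u_{a+L}=u_at^{-1}$ then gives a basis
\[
u_a=\psi^{i(a)}t^{n(a)}\qquad(a\in\Z)
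\]
of the natural loop module. Let $E_{ac}$ send $u_{c+kL}$ to $u_{a+kL}$ for all $k\in\Z$ and kill the other basis vectors.

In type $A^{(1)}$ put $x_{ac}=E_{ac}$. In the other types put $\bar a=L_0+1-a$, so that $a\mapsto\bar a$ negates both $i(a)$ and $n(a)$, and define
\[
x_{ac}=E_{ac}-\varepsilon(a)\varepsilon(c)E_{\bar c\,\bar a},\qquad
\varepsilon(a)=\begin{cases}1&\text{in type }O,\\ \sgn i(a)&\text{in type }C^{(1)},\\ (-1)^{n(a)}&\text{in type }A^{(2)}.\end{cases}
\]
These are the usual matrices spanning the loop algebra, and $\g$ is its usual central extension \cite{Kac}. For $\gd$ in types $A^{(1)}$ and $A^{(2)}$ one takes the traceless part.

The $x_{ac}$ with $a<c$ span the positive part of $\g$, and those with $a>c$ span the negative part. We record a weight of a given level by its values $\lambda=(\lambda_1,\dots,\lambda_l)$ on $x_{11},\dots,x_{ll}$. The irreducible module of highest weight $\lambda$ and level $R$ is denoted by $V_{\g}(\lambda;R)$. As in \cite{HHLQ}, levels in type $C^{(1)}$ are twice the usual ones.

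Define $m_{ac}$ by $x_{ac}u_c=m_{ac}u_a$. In type $A^{(1)}$ we have $m_{ac}=1$. Otherwise
\begin{equation}\label{m}
m_{ac}=\begin{cases}1-\varepsilon(a)\varepsilon(c)&\text{if }c\equiv\bar a\pmod L,\\ 1&\text{if not.}\end{cases}
\end{equation}
In particular $m_{ac}\ge0$, and $m_{ac}=0$ implies $x_{ac}=0$.

\subsection{Diagram automorphisms}\label{ss-auto}

Call $\{a-1,a\}$ a \emph{fork} if $m_{a,a-1}=0$. A fork defines the permutation $\sigma$ of $\Z$ that exchanges $a-1+kL$ and $a+kL$ for every $k$. This permutation preserves $\varepsilon$ and commutes with the bar map. Outside type $A^{(1)}$, let $\Sigma$ be generated by these permutations, and define $\dot\Sigma$ likewise. In type $A^{(1)}$, let $\Sigma$ be generated by the shift $a\mapsto a+1$, and let $\dot\Sigma=1$.

The rule $x_{ac}\mapsto x_{\sigma a,\sigma c}$ lifts to a diagram automorphism of $\g$. By \eqref{m}, the generators are the following ones, which are those of \cite{HHLQ}. The last column gives their action on weights of level $R$.
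\begin{equation}\label{sigma}
\begin{array}{lll}
\text{fork }\{l,l+1\}&\text{types }O,\ A^{(2)}\text{ with }L_0=2l&\lambda_l\mapsto-\lambda_l,\\
\text{fork }\{0,1\}&\text{type }O\text{ with }L_1=0&\lambda_1\mapsto R-\lambda_1,\\
\text{shift}&\text{type }A^{(1)}&\lambda\mapsto(\lambda_l+R,\lambda_1,\dots,\lambda_{l-1}).
\end{array}
\end{equation}
Small ranks need no separate convention. For instance, $\so(2)$ is a Heisenberg algebra and its group $\Sigma$ is infinite dihedral. By definition,
\[
V_{\Sigma\ltimes\g}(\lambda;R)=\bigoplus_{\mu\in\Sigma\lambda}V_{\g}(\mu;R),
\]
with $\Sigma$ permuting the highest weight lines. As in \cite{HHLQ}, the scalars by which $\Sigma$ moves the individual highest weight vectors are left unspecified.

\section{Fock space representations}

This section recalls the standard spin construction \cite{KP,FF}, which defines the bimodule in Theorem~\ref{main}.

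\subsection{Clifford algebras and the Fock space}

A \emph{cell} is a point $(a,b)\in\Z^2$, in column $a$ and row $b$. Columns are numbered to the right and rows downwards. Put
\[
\psi_{ab}=t^{-h}u_a\otimes\dot u_b ,
\]
where the tensor product is over $\CC[t^{\pm1}]$. Then $\psi_{a+L,b}=\psi_{a,b+R}$, so we identify cells modulo $(L,-R)$ and write $\equiv$ for this identification. The \emph{mode} of $\psi_{ab}$ is $\gamma(a,b)=n(a)+\dot n(b)-h$.

We also need dual vectors $\psi^*_{ab}$, of mode $-\gamma(a,b)$. In type $A^{(1)}$ they are new symbols. In the other types, the cell \emph{opposite} to $(a,b)$ is
\[
(a,b)^-=(\bar a,\bar b-2hR)\equiv(\bar a-2hL,\bar b),\qquad\text{where }\bar b=R_0+1-b,
\]
and we put $\psi^*_{ab}=\varepsilon(a)\dot\varepsilon(b)\,\psi_{(a,b)^-}$. The sign $\varepsilon(a)\dot\varepsilon(b)$ takes the same value on identified cells and on opposite cells.

A cell is \emph{neutral} if it is its own opposite. Column $a$ contains at most one neutral cell, and none unless $a\equiv\bar a\pmod L$. The same holds for rows. Up to $\equiv$ there is at most one neutral cell in all, except when $L_0L_1R_0R_1$ is odd; in that case there are two. In type $A^{(1)}$ there are no opposite or neutral cells.

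Let $\W$ be the span of all $\psi_{ab}$ and $\psi^*_{ab}$. The Clifford algebra on $\W$ has the relations
\begin{equation}\label{car}
\{\psi_{ab},\psi^*_{cd}\}=\begin{cases}1&\text{if }(a,b)\equiv(c,d),\\0&\text{otherwise},\end{cases}
\end{equation}
together with $\{\psi_{ab},\psi_{cd}\}=\{\psi^*_{ab},\psi^*_{cd}\}=0$ in type $A^{(1)}$. Thus, in every type, $\psi_{ab}$ and $\psi_{cd}$ anticommute unless their cells are opposite.

Let $S=\bigwedge\W^-$ be the spin module, where $\W^-$ is spanned by the negative modes and a maximal isotropic subspace of the zero modes. It is an irreducible Clifford module. It has a positive definite Hermitian form for which $\psi^*_{ab}$ is adjoint to $\psi_{ab}$.

\begin{Def}
The Fock space $\F$ is the even part of $S$ if $L_0L_1R_0R_1$ is odd, and is $S$ otherwise.
\end{Def}

\subsection{Actions of affine Lie algebras}

Normally ordered quadratic expressions make $S$ a level one $\g_{\rm w}$-module. Restriction gives commuting actions of $\g$ and $\gd$, of levels $R$ and $L$, in which $x_{ac}$ and $\dot x_{bd}$ act by
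\begin{equation}\label{X}
X_{ac}=\sum_{d\in\Z}{:}\psi_{ad}\psi^*_{cd}{:}\ ,\qquad
\dot X_{bd}=\sum_{c\in\Z}{:}\psi_{cb}\psi^*_{cd}{:}\ .
\end{equation}
Normal ordering affects only the diagonal operators. It subtracts $1$, $\half$ or $0$ from $\psi_{ab}\psi^*_{ab}$ according as $\gamma(a,b)$ is positive, zero or negative.

Let $\U$ be the algebra of operators on $S$ generated by $\g$ and $\gd$. It contains every $\dot X_{bd}$, even in types $A^{(1)}$ and $A^{(2)}$, because the loops of scalar matrices on the two sides act by the same operators. The adjoints of $X_{ac}$ and $\dot X_{bd}$ are $X_{ca}$ and $\dot X_{db}$.

Commutators with the operators \eqref{X} preserve $\W$, and they act there by $x_{ac}\otimes1$ and $1\otimes\dot x_{bd}$ on the vectors $\psi_{ab}$. The case we need is
\begin{equation}\label{comm}
[X_{ac},\psi_{cb}]=\psi_{ab}-\sum_{d\in\Z}\{\psi_{cb},\psi_{ad}\}\,\psi^*_{cd}=m_{ac}\,\psi_{ab}.
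\end{equation}
Indeed, the sum vanishes in type $A^{(1)}$ and when $c\not\equiv\bar a\pmod L$. In the remaining case it has one nonzero term, which is $\varepsilon(a)\varepsilon(c)\psi_{ab}$.

\section{Graphical configurations: Maya diagrams and staircases}

\subsection{Maya diagrams}

A \emph{Maya diagram} is a function $\M:\Z^2\to\{0,\half,1\}$ with the following properties. It is invariant under $(L,-R)$. It equals $1$ for $\gamma\gg0$ and $0$ for $\gamma\ll0$. Its values on opposite cells add up to $1$, and it takes the value $\half$ only on neutral cells. Cells of value $1$ are \emph{black}, and cells of value $0$ are \emph{white}.

The operators $\psi_{ab}\psi^*_{ab}$ are diagonal in the monomial basis of $S$, and their systems of eigenvalues are exactly the Maya diagrams. Thus $S=\bigoplus_\M S_\M$, where $\psi_{ab}\psi^*_{ab}$ acts on $S_\M$ by $\M(a,b)$. Each $S_\M$ is a line, unless there are two neutral cells, in which case it is the sum of an even and an odd line. So $\F_\M=\F\cap S_\M$ is always a line. By \eqref{car}:
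\begin{itemize}
\item if $(a,b)$ is black, then $\psi_{ab}S_\M=0$;
\item if $(a,b)$ is neutral, then $\psi_{ab}S_\M=S_\M$;
\item if $(a,b)$ is white, then $\psi^*_{ab}S_\M=0$ and $\psi_{ab}S_\M=S_{\M'}$, where $\M'$ is obtained by making $(a,b)$ black and its opposite, if any, white.
\end{itemize}

Define the \emph{height} of column $a$ and the \emph{length} of row $b$ by
\[
z_a=\sum_{d>0}\M(a,d)-\sum_{d\le0}\bigl(1-\M(a,d)\bigr),\qquad
\dot z_b=\sum_{c>0}\M(c,b)-\sum_{c\le0}\bigl(1-\M(c,b)\bigr).
\]
Periodicity and the rule for opposite cells give
\begin{equation}\label{z}
z_{a+L}=z_a-R,\qquad\text{and, outside type }A^{(1)},\quad z_a+z_{\bar a}=R_0-2hR .
\end{equation}
In columns $1,\dots,l$ the zero modes occupy rows $1,\dots,R_0$ if $h=0$. If $h=\half$, the negative modes begin in row $1$ and are preceded by $R_1$ zero modes. The same holds with rows and columns exchanged. Hence \eqref{X} shows that $S_\M$ has weight $(\lambda,\dot\lambda)$, where
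\begin{equation}\label{wtM}
\lambda_i=z_i-\bigl(\tfrac{R_0}2-hR\bigr)\quad(1\le i\le l),\qquad
\dot\lambda_p=\dot z_p-\bigl(\tfrac{L_0}2-hL\bigr)\quad(1\le p\le r).
\end{equation}
In type $A^{(1)}$, $\dot\lambda$ is to be restricted to $\mathfrak{sl}(r)$. By \eqref{z}, $\lambda$ determines the heights of all columns.

\subsection{Action of diagram automorphisms}

The group $\Sigma$ permutes the columns of Maya diagrams, and $\dot\Sigma$ permutes the rows. These two actions commute.

\begin{Lem}\label{lem-sigma}
Each $\sigma\in\Sigma$ acts on $S$ by an invertible operator such that
\[
\sigma\psi_{ab}\sigma^{-1}=\pm\psi_{\sigma a,b},\qquad \sigma\psi^*_{ab}\sigma^{-1}=\pm\psi^*_{\sigma a,b},\qquad \sigma S_\M=S_{\sigma\M},
\]
with one common sign. If $\M$ has weight $(\lambda,\dot\lambda)$, then $\sigma\M$ has weight $(\sigma\lambda,\dot\lambda)$. The operator induces the automorphism $\sigma$ of $\g$ and commutes with $\gd$. The corresponding statements hold for $\dot\Sigma$.
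\end{Lem}

\begin{proof}
We may take $\sigma$ from the list \eqref{sigma}. Then there is at most one neutral cell, and $\sigma$ fixes it. With either sign, the displayed substitution is an automorphism of the Clifford algebra.

Fix $\M$ and nonzero vectors $v\in S_\M$ and $v'\in S_{\sigma\M}$. The annihilator of $v$ is the left ideal generated by the $\psi_{ab}$ and $\psi^*_{ab}$ that kill $v$, together with $e-\xi$ if there is a neutral generator $e$ and $ev=\xi v$. Indeed, the quotient by this ideal is a spin module and so is irreducible. The eigenvalue of $e$ on $v'$ is $\pm\xi$. So, for a suitable sign, the automorphism carries the annihilator of $v$ to that of $v'$. The map $xv\mapsto\sigma(x)v'$ is the required operator.

By \eqref{z} and \eqref{wtM}, permuting the columns changes $\lambda$ as in \eqref{sigma}. A fork leaves the row lengths unchanged. The shift adds $1$ to all of them, which does not affect the $\mathfrak{sl}(r)$-weight. This proves the assertion on weights, and it identifies the effect of $\sigma$ on the diagonal operators. For $a\ne c$ and $b\ne d$, conjugation sends $X_{ac}$ to $X_{\sigma a,\sigma c}$ and fixes $\dot X_{bd}$, by \eqref{X}.
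\end{proof}

\subsection{Staircases}

\begin{Def}
A \emph{staircase} is a Maya diagram that is weakly decreasing in both $a$ and $b$.
\end{Def}

\begin{Lem}\label{lem-stair}
{\rm(1)} If $\M$ is a staircase, the positive parts of $\g$ and $\gd$ kill $S_\M$.

{\rm(2)} Outside type $A^{(1)}$, the staircases can be indexed as $\M_Y$, $Y\in\Par^l_r$, so that $\M_Y$ has weight \eqref{wt}.

{\rm(3)} In type $A^{(1)}$, $\Sigma$ permutes the staircases. Its orbits have representatives $\M_Y$, $Y\in\Par^l_{r-1}$, one for each orbit, of weight \eqref{wtA}.
\end{Lem}

\begin{proof}
(1) Let $a<c$. Then $\M(a,d)\ge\M(c,d)$, and the two cells are not both neutral. So $(a,d)$ is black or $(c,d)$ is white. Hence one of the anticommuting factors of $\psi_{ad}\psi^*_{cd}$ kills $S_\M$. The argument for rows is the same.

(2) A decreasing column is determined by its height. Staircases therefore correspond to weakly decreasing sequences $(z_a)$ that satisfy \eqref{z} and have $z_1,\dots,z_l\in\Z$. After subtracting $\frac{R_0}2-hR$, such a sequence reads
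\[
\dots,\ (\tfrac R2),\ \lambda_1,\dots,\lambda_l,\ (0),\ -\lambda_l,\dots,-\lambda_1,\ (-\tfrac R2),\ \lambda_1-R,\ \dots
\]
Here $0$ occurs if $L_0$ is odd, and $\pm\frac R2$ occur if $L_1=1$. So the conditions are
\begin{equation}\label{alcove}
\tfrac R2\ge\lambda_1\ge\dots\ge\lambda_l\ge0,\qquad \lambda_i\in\tfrac{R_0}2-hR+\Z .
\end{equation}
Their solutions are exactly the weights $\lambda_Y$ of \eqref{wt}.

To find $\dot\lambda$, put $s=0$ if $h=\half$ and $s=L_0-l$ if $h=0$. Then $(z_{s+1},\dots,z_{s+l})=Y$, while $z_s\ge R_0/2\ge r$ and $z_{s+l+1}\le0$. Thus $\dot z_p=s+y^t_p$ for $1\le p\le r$, and \eqref{wtM} gives $\dot\lambda=\dot\lambda_Y$.

(3) Here staircases correspond to integer sequences $\dot z_1\ge\dots\ge\dot z_r\ge\dot z_1-l$, and the shift adds $1$ to each term. If $h=\half$, choose in each orbit the staircase with $\dot z_r=0$. Then $(\dot z_1,\dots,\dot z_r)=Y^t$ with $Y\in\Par^l_{r-1}$. If $h=0$, choose the one with $\dot z_1=l$. Then $(\dot z_1,\dots,\dot z_r)=(Y^c)^t$ with $Y\in\Par^l_{r-1}$. In both cases $\dot z_0\ge l$ and $\dot z_{r+1}\le0$, so $(z_1,\dots,z_l)$ is the conjugate partition, namely $Y$ or $Y^c$. Now apply \eqref{wtM}.
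\end{proof}

\section{Level-rank duality}

\subsection{The hook identity}

Let $\M$ be a staircase and $(a,b)$ a white cell. The two arms of its \emph{hook} are indexed by the finite intervals
\[
I=\{c<a:(c,b)\text{ is not black}\},\qquad J=\{d<b:(a,d)\text{ is not black}\}.
\]
In the proof below, each pair $(c,d)\in I\times J$ contributes two cubic terms, one from each algebra, and they cancel.

\begin{center}
\begin{tikzpicture}[scale=0.75]
\fill[black!45] (0,0)--(5,0)--(5,-1)--(3,-1)--(3,-2)--(2,-2)--(2,-3)--(1,-3)--(1,-5)--(0,-5)--cycle;
\draw[dotted] (0,0) grid (6,-5);
\draw[thick] (1,-3) rectangle (4,-4);
\draw[thick] (4,-1) rectangle (5,-3);
\node at (1.5,-1.5) {$\scriptstyle c,d$};
\node at (4.5,-1.5) {$\scriptstyle a,d$};
\node at (1.5,-3.5) {$\scriptstyle c,b$};
\node at (4.5,-3.5) {$\scriptstyle a,b$};
\node at (2.5,-4.45) {$I$};
\node at (5.45,-2.4) {$J$};
\end{tikzpicture}
\end{center}

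\begin{Lem}\label{hook}
For $v\in S_\M$,
\[
\sum_{c\in I}X_{ac}\psi_{cb}v+\sum_{d\in J}\dot X_{bd}\psi_{ad}v=\kappa\,\psi_{ab}v,
\]
where
\[
\kappa=\sum_{c\in I}m_{ac}\bigl(1-\M(c,b)\bigr)+\sum_{d\in J}\dot m_{bd}\bigl(1-\M(a,d)\bigr).
\]
\end{Lem}

\begin{proof}
Fix $c\in I$ and put $\mu=\M(c,b)\in\{0,\half\}$. Consider $X_{ac}v=\sum_d\psi_{ad}\psi^*_{cd}v$. The terms with $d>b$ vanish because $(c,d)$ is white. The terms with $d<b$ and $d\notin J$ vanish because $(a,d)$ is black. The cells $(c,b)$ and $(a,b)$ are not opposite, since their values add up to less than $1$. So the term $d=b$ satisfies $\psi_{cb}\psi_{ab}\psi^*_{cb}v=-\mu\psi_{ab}v$. With \eqref{comm} we obtain
\begin{equation}\label{step}
X_{ac}\psi_{cb}v=(m_{ac}-\mu)\,\psi_{ab}v+\sum_{d\in J}\psi_{cb}\psi_{ad}\psi^*_{cd}v .
\end{equation}

Next we claim that
\[
\sum_{d\in J}\{\psi_{cb},\psi_{ad}\}\,\psi^*_{cd}=2\mu(1-m_{ac})\,\psi_{ab}.
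\]
Only a cell $(a,d)$ opposite to $(c,b)$ can contribute. If $\mu=0$, such a cell is black, so $d\notin J$ and both sides vanish. If $\mu=\half$, such a cell is neutral, so $d\in J$. The sum may then be extended over $\Z$, and the claim is \eqref{comm}.

Write $\psi_{cb}\psi_{ad}$ in \eqref{step} as half its anticommutator plus half its commutator. The claim gives
\[
X_{ac}\psi_{cb}v=m_{ac}\bigl(1-\M(c,b)\bigr)\psi_{ab}v+\frac12\sum_{d\in J}[\psi_{cb},\psi_{ad}]\,\psi^*_{cd}v .
\]
Exchanging rows and columns gives, for $d\in J$,
\[
\dot X_{bd}\psi_{ad}v=\dot m_{bd}\bigl(1-\M(a,d)\bigr)\psi_{ab}v+\frac12\sum_{c\in I}[\psi_{ad},\psi_{cb}]\,\psi^*_{cd}v .
\]
Add these equations over $c\in I$ and $d\in J$. The commutators cancel.
\end{proof}

\subsection{From staircases to the whole Fock space}

\begin{Prop}\label{gen}
The spaces $S_{\sigma\dot\sigma\M}$, with $\M$ a staircase, $\sigma\in\Sigma$ and $\dot\sigma\in\dot\Sigma$, generate $S$ as a $\U$-module.
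\end{Prop}

\begin{proof}
Let $N$ be the submodule they generate. It is nonzero, and it is stable under $\Sigma$ and $\dot\Sigma$ by Lemma~\ref{lem-sigma}. Since $S$ is an irreducible Clifford module, it suffices to prove $\W N\subset N$. Commutators with $\g$ and $\gd$ preserve $\W$, and so does conjugation by $\Sigma$ and $\dot\Sigma$. It therefore suffices to prove $\W S_\M\subset N$ for each staircase $\M$.

Fix $\M$. We prove $\psi_{ab}S_\M\subset N$ by induction on the integer $Ra+Lb$. The assertion is clear for black and neutral cells. This starts the induction: the function $Ra+Lb+LR\,\gamma(a,b)$ is bounded, so all cells with $Ra+Lb\ll0$ are black.

Let $(a,b)$ be white. If $\kappa>0$, Lemma~\ref{hook} and the induction hypothesis give the assertion. Suppose that $\kappa=0$. Then
\begin{equation}\label{zero}
m_{ac}=0\ \text{ for all }c\in I,\qquad \dot m_{bd}=0\ \text{ for all }d\in J .
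\end{equation}

\smallskip
\emph{Case 1: $I=J=\varnothing$.} The cells $(a-1,b)$ and $(a,b-1)$ are black. Write $\psi_{ab}S_\M=S_{\M'}$. If both cells are still black in $\M'$, then $\M'$ is decreasing at $(a,b)$, and by symmetry also at the opposite cell. So $\M'$ is a staircase and we are done.

Otherwise one of the two cells, say $(a-1,b)$, is opposite to $(a,b)$. Then $a-1\equiv\bar a\pmod L$, and $\varepsilon(a-1)=\varepsilon(a)$ because opposite cells have the same sign. Hence $\{a-1,a\}$ is a fork; let $\sigma$ be its permutation. The cell $(a-1,b+1)$ is white, being opposite to $(a,b-1)$. So columns $a-1$ and $a$ differ only in row $b$. Thus $\M'=\sigma\M$, and $S_{\M'}\subset N$.

\smallskip
\emph{Case 2: $I$ or $J$ is nonempty.} By \eqref{zero} the type is not $A^{(1)}$, so $L,R\ge2$. By symmetry assume $I\ne\varnothing$. Then $a-1\in I$, so $\{a-1,a\}$ is a fork; let $\sigma$ be its permutation. Since $a-1\equiv\bar a\pmod L$, these two columns have no neutral cell, and \eqref{z} shows that their heights are integers with
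\[
z_a\le z_{a-1}<b,\qquad z_{a-1}+z_a\equiv R_0\pmod R .
\]
Suppose that $z_a<z_{a-1}$. Then $J=\{z_a+1,\dots,b-1\}$ is nonempty. By \eqref{zero} and \eqref{m}, all its elements are congruent to $\bar b$ modulo $R$. Hence $J=\{b-1\}$, so $z_a=b-2$, $z_{a-1}=b-1$ and $2b-3\equiv R_0\pmod R$. But $b-1\equiv\bar b$ says that $2b-2\equiv R_0\pmod R$, a contradiction.

So the two columns are equal, and $\sigma\M=\M$. By the induction hypothesis,
\[
\psi_{ab}S_\M=\sigma(\psi_{a-1,b}S_\M)\subset N .
\]

This completes the induction. Outside type $A^{(1)}$ the $\psi_{ab}$ span $\W$, and the proof is finished. In type $A^{(1)}$, exchange $\psi_{ab}$ with $\psi^*_{-a,-b}$ and replace $\M(a,b)$ by $1-\M(-a,-b)$. This preserves the Clifford relations and the set of staircases. It replaces the off-diagonal operators $X_{ac}$ and $\dot X_{bd}$ by $-X_{-c,-a}$ and $-\dot X_{-d,-b}$. The same argument therefore gives $\psi^*_{ab}S_\M\subset N$.
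\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\mathcal O$ be the set of diagrams $\sigma\dot\sigma\M_Y$. Since $\U$ preserves parity, Proposition~\ref{gen} and Lemma~\ref{lem-stair} give
\begin{equation}\label{sum}
\F=\sum_{\M\in\mathcal O}\U\F_\M .
\end{equation}
By Lemmas~\ref{lem-sigma} and~\ref{lem-stair}, the line $\F_{\sigma\dot\sigma\M_Y}$ is spanned by a joint highest weight vector $v$ of weight $(\sigma\lambda_Y,\dot\sigma\dot\lambda_Y)$. A proper graded submodule of $\U v$ is orthogonal to $v$. Since $\U$ is closed under adjoints, it is orthogonal to all of $\U v$, and so it is zero. Thus
\[
\U v\cong V_{\g}(\sigma\lambda_Y;R)\otimes V_{\gd}(\dot\sigma\dot\lambda_Y;L).
\]

We check that distinct diagrams in $\mathcal O$ have distinct weights. It is enough to suppose that $\sigma\dot\sigma\M_Y$ has the same weight as $\M_{Y'}$. Then $\sigma\M_Y$ has decreasing columns with the same heights as those of $\M_{Y'}$, so $\sigma\M_Y=\M_{Y'}$. In type $A^{(1)}$ we have $\dot\sigma=1$, and $Y=Y'$ by Lemma~\ref{lem-stair}(3). In the other types $\sigma$ changes each coordinate of $\lambda_Y$ only by a sign and a multiple of $R$, so \eqref{alcove} forces $Y=Y'$. The argument with rows then gives $\dot\sigma\M_Y=\M_Y$. In all cases $Y=Y'$ and $\sigma\dot\sigma\M_Y=\M_Y$.

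The summands in \eqref{sum} are therefore irreducible and pairwise non-isomorphic, and the sum is direct. Those belonging to a fixed $Y$ add up to
\[
\bigoplus_{\mu\in\Sigma\lambda_Y}\ \bigoplus_{\dot\mu\in\dot\Sigma\dot\lambda_Y}V_{\g}(\mu;R)\otimes V_{\gd}(\dot\mu;L)
=V_{\Sigma\ltimes\g}(\lambda_Y;R)\otimes V_{\dot\Sigma\ltimes\gd}(\dot\lambda_Y;L).
\]
By Lemma~\ref{lem-sigma}, $\Sigma\times\dot\Sigma$ permutes the highest weight lines of this sum as it permutes the pairs $(\mu,\dot\mu)$. This action is transitive, so the sum is an irreducible bimodule.
\end{proof}

\section{Concluding comments}

Two special cases may help to place Lemma~\ref{hook}. In type $A^{(1)}$ with $l=r=1$, the boson--fermion correspondence turns it into Newton's identity $nh_n=\sum_{k=1}^np_kh_{n-k}$ for symmetric functions. The induction in Proposition~\ref{gen} is then the usual proof that the $h_n$ are polynomials in the power sums.

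The lemma also holds, with the same proof, on a finite $l\times r$ board without periodicity or opposite cells. There $\kappa=|I|+|J|$, which vanishes only at addable corners, and the argument proves skew Howe duality for $\mathfrak{gl}(l)\oplus\mathfrak{gl}(r)$. So the finite and affine dualities follow from one computation, and the first is not needed for the second.

\appendix
\section{Comparison of conventions}

The generators in \cite[\S3.4]{HHLQ} are written $\psi^{i,p}(\gamma)$. The generator $\psi^{i,p}(\gamma)$ is paired with $\psi^{-i,-p}(-\gamma)$ with value $1$, except that the value is $(-1)^\gamma$ for $i=p=0$ in type $A^{(2)}$. Put $i=i(a)$, let $p$ be the corresponding label of $\dot u_b$, and put $\gamma=\gamma(a,b)$. Our generators are $\psi_{ab}=\eta\,\psi^{i,p}(\gamma)$, where $\eta$ is as follows.
\begin{itemize}
\item Types $A^{(1)}$ and $O$: $\eta=1$. In type $A^{(1)}$, moreover, $\psi^*_{ab}=\psi^{-i,-p}(-\gamma)$.
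\item Type $C^{(1)}$: $\eta=-\sqrt{-1}$ if $i<0$ and $p<0$, and $\eta=\sqrt{-1}$ otherwise.
\item Type $A^{(2)}$: $\eta=(-1)^\gamma$ if $i<0$, or if $i=0$ and $p\le0$, and $\eta=1$ otherwise.
\end{itemize}
After this rescaling, opposite generators pair to $1$, $\sgn(ip)$ and $(-1)^\gamma$ in types $O$, $C^{(1)}$ and $A^{(2)}$ respectively. In each case this is $\varepsilon(a)\dot\varepsilon(b)$, so \eqref{car} holds. The rescaling also absorbs the signs in the level one action of \cite[\S3.2.2]{HHLQ} and in the symplectic embedding of \cite[\S3.4.3]{HHLQ}. The restricted actions then take the form \eqref{X}. In type $A^{(1)}$ our $L_0,R_0$ are half the dimensions $L_{\bar0},R_{\bar0}$ of \cite[Table 1]{HHLQ}; the algebras, the Fock space and the levels are the same.

\end{document}
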